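\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\CH}{\mathscr H}\newcommand{\CR}{\mathscr R}
\newcommand{\fD}{\mathfrak D}\newcommand{\Log}{\mathfrak L}
\newcommand{\bD}{\mathbf D}\newcommand{\bz}{\mathbf z}\newcommand{\by}{\mathbf y}
\newcommand{\bm}{\mathbf m}\newcommand{\bd}{\mathbf d}\newcommand{\bG}{\mathbf G}
\newcommand{\balpha}{\boldsymbol\alpha}
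\newcommand{\LK}{L_{\mathrm K}}\newcommand{\LS}{L_{\mathrm S}}
\newcommand{\Iw}{\mathrm{Iw}}\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Dc}{\mathbf D_{\mathrm{cris}}}\newcommand{\Dd}{\mathbf D_{\mathrm{dR}}}
\newcommand{\Dp}{\mathbf D_{\mathrm{pdR}}}\newcommand{\MC}{\mathbf{MC}}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Mel}{Mel}
\DeclareMathOperator{\chr}{char}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Comparison and non-vanishing of critical $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benois and B\"uy\"ukboduk compared two $p$-adic $L$-functions at a $\theta$-critical point of the cuspidal eigencurve: Bella\"iche's, and the one obtained from Beilinson--Kato elements. They assumed that the weight map has ramification index $2$ and that a general position condition holds. We obtain the following results.
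\begin{itemize}
\item The comparison holds without either assumption. The constant in it is the same for both signs, and we give a formula for it.
\item The even and odd parts of the critical $p$-adic $L$-function, and of the Iwasawa theoretic $\mathscr L$-invariant, are non-zero.
\item The main conjecture for the infinitesimal deformation is equivalent to the ordinary main conjecture. After inverting $p$, it holds for every CM form.
\end{itemize}
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Basic notation}
Let $p$ be an odd prime and $E$ a finite extension of $\Qp$, enlarged when necessary. Fix embeddings of $\overline\QQ$ into $\mathbb C$ and $\mathbb C_p$. Put $\Gamma=\mathrm{Gal}(\QQ(\mu_{p^\infty})/\QQ)$, $\Lambda=\cO_E[[\Gamma]]$ and $\Lambda_E=\Lambda[1/p]$. Let $\chi$ be the cyclotomic character. The space $\fD$ of characters of $\Gamma$ is a union of $p-1$ open discs, which we call \emph{branches}. We set $\CH=\cO(\fD)$ and $\CH_B=B\widehat\otimes\CH$ for an affinoid algebra $B$. A superscript $\pm$ denotes restriction to the even or the odd branches.

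\subsection{The $\theta$-critical case}
\subsubsection{}
Let $f\in S_k(\Gamma_1(N),\varepsilon_f)$ be a newform, with $k\geq2$ and $p\nmid N$, and let $f^*$ be its dual. Let $\alpha,\beta$ be the roots of the Hecke polynomial at $p$. We assume throughout that the stabilization $f_\alpha$ is $\theta$-critical, so that $v_p(\alpha)=k-1$. This happens whenever $f$ has CM by a field in which $p$ splits and $\alpha$ is the non-unit root.

Deligne's representation $V_f$ is then split at $p$. The module $\Dc(V_f)$ has a basis $\omega_f,\eta_f^\beta$ of Frobenius eigenvectors with eigenvalues $\alpha,\beta$. Here $\omega_f$ is the class of $f$ and spans $\Fil^{k-1}$, and $[\omega_{f^*},\eta_f^\beta]=1$ for the Poincar\'e pairing.

Fix a Betti basis $\xi$, with periods $\Omega_f^\pm$, as in \cite[\S2.3.1]{BB}. For $1\leq j\leq k-1$ and a character $\rho$ of conductor $p^n$, put
\[
I_\alpha(\rho,j)=(j-1)!\,e_{\alpha}(\rho,j)\,\frac{L(f,\rho^{-1},j)}{(2\pi i)^{j+1-k}\Omega_f^\pm},\qquad
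e_\alpha(\rho,j)=\begin{cases}(1-p^{j-1}/\alpha)(1-\beta/p^j)&n=0,\\ p^{nj}/\alpha^n\tau(\rho^{-1})&n\geq1.\end{cases}
\]
Exchanging $\alpha$ and $\beta$ gives $I_\beta(\rho,j)$, the value at $\rho\chi^j$ of the ordinary $p$-adic $L$-function $L_{\mathrm S,\beta}\in\Lambda_E$.

\subsubsection{}
By \cite{Bel}, the eigencurve is smooth at the point $x_0$ defined by $f_\alpha$, and the weight map $w$ has ramification index $e\geq2$ there. We choose a small neighborhood $\cX=\mathrm{Spm}(A)$ of $x_0$, lying over a disc $\cW$ in weight space, with
\[
A=E\langle X/p^r\rangle,\qquad X^e=(1+p)^{w-k}-1 .
\]
We shrink $\cX$ freely. Let $V$ be the Galois representation over $A$ which deforms $V_f$. It has a crystalline period $\eta$ which specializes to $\omega_f$.

There are two $p$-adic $L$-functions in $\CH_A$. Bella\"iche \cite{Bel} constructs $\LS$ from modular symbols. Benois and B\"uy\"ukboduk \cite{BB} construct $\LK$ from Beilinson--Kato elements and $\eta$. Write $\LS=\sum_iX^i\LS^{[i]}$, and likewise for $\LK$. The function $\LS^{[0]}$ is the critical $p$-adic $L$-function. It vanishes at all the characters $\rho\chi^j$ above, and it is $\LS^{[e-1]}$ which interpolates the $I_\alpha(\rho,j)$.

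The comparison theorem of \cite[\S2.4.4]{BB} states that $\LK^\pm=u^\pm\cE_N\LS^\pm$ with $u^\pm\in A^\times$, where $\cE_N=\prod_{\ell\mid N}(1-a_\ell\sigma_\ell^{-1})$ and $\chi(\sigma_\ell)=\ell$. It has two hypotheses. The first is that $e=2$. The second is
\begin{itemize}
\item[\textbf{GP})] the image of $\eta$ in $\Dd(V/X^2V)$ does not lie in $\Fil^{k-1}$.
\end{itemize}
That work conjectures (\textbf{GP}) under its standing assumption $e=2$, and asks for the constants $\lambda^\pm(f)=u^\pm(x_0)$. It also conjectures that $\LS^{[0]}$ and a related invariant $\mathscr L^{\rm cr}_\Iw(V_f)$ are non-zero, and it formulates a main conjecture for $\LS \bmod X^2$.

\subsection{Overview of results}
\subsubsection{Comparison}
Let $\mathfrak c\in H^1(\QQ,\ad V_f)$ be the class of $V/X^2V$, so that $g$ acts on the latter as $(1+X\mathfrak c(g))g$. Its dual exponential is the endomorphism $\exp^*(\mathfrak c)$ of $\Dd(V_f)$ such that $\mathfrak c=\exp^*(\mathfrak c)\log\chi$ in $H^1(\Qp,\mathbf B_{\rm dR}\otimes\ad V_f)$. Let $\mathfrak b\in E$ be the coefficient of $\omega_f$ in $\exp^*(\mathfrak c)(\eta_f^\beta)$.

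\begin{thmx}\label{A}
Let $f_\alpha$ be any $\theta$-critical cuspidal stabilization, with any $e\geq2$. Then $\mathfrak b\neq0$. Put
\[
\lambda(f)=\frac1{\mathfrak b\,\log_p(1+p)} .
\]
\begin{enumerate}
\item[i)] In $\Dd(V/X^eV)$ we have $\eta\equiv\lambda(f)X^{e-1}\eta_f^\beta \pmod{\Fil^{k-1}}$. In particular, {\rm(\textbf{GP})} holds if and only if $e=2$.
\item[ii)] For $1\leq j\leq k-1$ and $\rho$ of finite order, $\LK^{[i]}(\rho\chi^j)=0$ when $i<e-1$, and
\[
\LK^{[e-1]}(\rho\chi^j)=\lambda(f)\,\cE_N(x_0;\rho\chi^j)\,I_\alpha(\rho,j).
\]
\item[iii)] There are $u^\pm\in A^\times$ with $\LK^\pm=u^\pm\cE_N\LS^\pm$ and $u^+(x_0)=u^-(x_0)=\lambda(f)$.
\end{enumerate}
\end{thmx}

The proof rests on an identity $ab=w-k$, in which $a$ measures the distance from $\eta$ to the Hodge filtration and $b$ measures the failure of $V$ to be de Rham. This identity is the rank two case of the local model of Breuil--Hellmann--Schraen \cite{BHS}; see also \cite{Ber}. The theorem of Newton--Thorne \cite{NT} shows that $b$ has a simple zero. Bergdall had already deduced from it that $V/X^2V$ is not crystalline \cite[\S2.1.1]{BB}. The passage from (i) to (ii) and (iii) follows the ``eigenspace-transition'' method of \cite{BB}. For approaches through completed cohomology, see \cite{CW,Din}.

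\subsubsection{Non-vanishing}
\begin{thmx}\label{B}
For every $\theta$-critical cuspidal $f_\alpha$ and each sign, the functions $\LS^{[0],\pm}$, $\LK^{[0],\pm}$ and $\mathscr L_\Iw^{\rm cr}(V_f)^\pm$ are non-zero.
\end{thmx}

For CM forms, $\LK^{[0]}$ is essentially the restriction of a Katz $p$-adic $L$-function to a cyclotomic line which misses the range of interpolation \cite[Theorem 3.2]{LLZ}. So that restriction is non-zero as well.

In \cite{BB}, non-vanishing is proved for CM elliptic curves of analytic rank one, and in further cases under conjectural hypotheses. It would also follow from the vanishing of $\mu$-invariants in the Hida family of the companion form. The recent results \cite{Gr1,Gr2} on $\mu$-invariants concern weight two and large $p$.

Theorem~\ref{B} is deduced from Theorem~\ref{nv}, which applies to eigensymbols of arbitrary $p$-adic weight. As in \cite{Eme}, we spread a symbol out so that a $p$-arithmetic group acts on it. We then use a theorem of Vaserstein on $\mathrm{SL}_2(\ZZ[1/p])$, in the spirit of Ihara's lemma. The generation of homology by symbols with $p$-power denominators was studied, for constant coefficients, by Kim and Sun \cite{KS}.

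\subsubsection{Main conjectures}
Let $\MC_\beta$ be the ordinary main conjecture for $L_{\mathrm S,\beta}$. For $m\geq1$, let $\MC_\alpha^{(m)}$ be the main conjecture for $\lambda(f)\LS\bmod X^m$. We recall both in \S\ref{mc}. For $m=1$ and for $m=e=2$, the latter is the punctual and the infinitesimal main conjecture of \cite{BB}, respectively. It is suggested there that the infinitesimal conjecture is stronger than $\MC_\beta$. The next theorem shows that they are equivalent.

\begin{thmx}\label{C}
The conjecture $\MC_\beta$ implies $\MC_\alpha^{(m)}$ for all $m\geq1$, and it is equivalent to $\MC_\alpha^{(m)}$ for each $m\geq e$. The same is true with $p$ inverted. If $f$ has CM, then $\MC_\alpha^{(m)}$ holds with $p$ inverted for all $m$.
\end{thmx}

Thus the infinitesimal conjecture holds integrally whenever the ordinary one is known, for instance in the cases listed in \cite[\S3.4]{BB}. Deducing statements in families from Kato's divisibility is a familiar strategy; compare \cite{Och,Nak23}.

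\subsubsection{What is not proved}
We do not prove the expected equality $e=2$. Theorem~\ref{B} gives at least one even and one odd branch on which $\LS^{[0]}$ is non-zero. This settles the non-vanishing conjectures of \cite{BB} in the sense used there, but it covers every branch only for $p=3$. Theorems~\ref{A} and \ref{C} hold on all branches.

\subsection{Layout}
Section~\ref{s1} collects the results that we quote. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{s2}, \ref{s3} and \ref{s4}.

\section{General constructions}\label{s1}

\subsection{Modular symbols}\label{ms}
We use the following results of \cite{Bel}; see also \cite[\S2.3]{BB}.

The algebra $A$ is generated over $\cO_\cW$ by $T_\ell$ and $\langle\ell\rangle$ for $\ell\nmid Np$, and by $U_p$. We write $\balpha\in A$ for $U_p$. Call a point $x\neq x_0$ \emph{classical} if it is a stabilization of non-critical slope of a newform $f_x$ of level $N$. Classical points accumulate at $x_0$.

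Since $v_p(\alpha)=k-1$ and $|\alpha|_\infty=p^{(k-1)/2}$, no positive power of $\alpha$ lies in $p^\ZZ$. We may therefore assume that
\begin{equation}\label{generic}
\balpha(x)\notin p^\ZZ\cup\varepsilon_f(p)p^\ZZ\qquad\text{for all }x\in\cX .
\end{equation}

For each sign, the overconvergent symbols over $\cX$ form a free $A$-module of rank one. Choose a generator $\Phi^\pm$ whose classical image in weight $k$ is the symbol of $f_\alpha$ normalized by $\xi$. Let $\Mel(\Phi)$ be the function $\phi\mapsto\int_{\Zp^\times}z^{-1}\phi(z)\,d\Phi(\{\infty\}-\{0\})$. We label the signs so that $\Mel(\Phi^\pm)$ is supported on the $\pm$ branches. Then
\[
\LS^\pm=\sum_{i=0}^{e-1}X^{e-1-i}\Mel(X^i\Phi^\pm),\qquad \Mel(X^i\Phi^\pm)\in\CH_{\cO_\cW}.
\]
At a classical point $x$, this is a scalar multiple of the $\pm$ part of the Amice--V\'elu--Vi\v sik function of $x$.

The value at $\rho\chi^j$ of the Mellin transform of a weight $k$ symbol of finite slope depends only on its classical image. This image is zero for $X^i\Phi^\pm$ when $i\geq1$. Hence
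\begin{equation}\label{intS}
\LS(\rho\chi^j)\equiv X^{e-1}I_\alpha(\rho,j)\pmod{X^e}.
\end{equation}
We have $I_\alpha(\rho,k-1)\neq0\neq I_\beta(\rho,k-1)$ for all but finitely many $\rho$. For $k=2$ this is due to Rohrlich \cite{Roh}. For $k\geq3$ it follows from the non-vanishing of $L(f,\rho^{-1},s)$ on $\mathrm{Re}(s)\geq(k+1)/2$.

\subsection{The large exponential map}
Let $M$ be a representation of $G_{\Qp}$ on a finite free module over an affinoid algebra $B$. Let $\bD(M)$ be its $(\varphi,\Gamma)$-module over the Robba ring $\CR_B$, whose variable is $\pi$. Then $\bD(M)^{\psi=1}=H^1_\Iw(\Qp,M)\otimes\CH_B$ \cite[\S4.4]{KPX}. We let $\Gamma$ act on Iwasawa cohomology in such a way that specialization at $\phi\in\fD$ maps to the cohomology of $M\otimes\phi^{-1}$.

Let $d\in\bD(M)$ be an eigenvector for $\Gamma$ with $\varphi d=sd$, where $s\in B^\times$ takes no value in $p^\ZZ$. There is a unique $F\in\CR_B^+$ with $(s\varphi-1)F=1+\pi$. For a fixed generator $\gamma_1$ of the pro-$p$ part of $\Gamma$, put
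\[
\by(d)=p^{-1}\log\chi(\gamma_1)\,Fd\in\bD(M)^{\psi=1}.
\]
If $\Gamma$ fixes $d$, this is the large exponential of $(1+\pi)\otimes d$ with $h=0$ \cite[\S\S1.1.4, 1.1.8]{BB}. In that case we define an $\CH_B$-linear form
\[
\Log_d:H^1_\Iw(\Qp,M^*(1))\otimes\CH_B\longrightarrow\CH_B,\qquad \Log_d(z)=\langle z,c\,\by(d)^\iota\rangle .
\]
Here $c$ is complex conjugation, $\iota$ is the involution of $\Gamma$, and $\langle\,,\rangle$ is the Iwasawa pairing. We need three known properties.

\begin{itemize}
\item[\textbf{L1})] Let $B$ be artinian, let $j\geq1$, and let $\rho$ have conductor $p^n$. Then
\[
\Log_d(z)(\rho\chi^j)=C(\rho,j)\,g_s(\rho,j)\,\langle z_{\rho,j},\exp(d_{\rho,j})\rangle .
\]
Here $z_{\rho,j}$ is the specialization of $z$, the element $d_{\rho,j}\in\Dd(M\otimes\rho\chi^j)$ is the twist of $d$, and $\exp$ is the Bloch--Kato exponential. The constant $C(\rho,j)\neq0$ depends only on $(\rho,j)$. Finally, $g_s=s^{-n}$ for $n\geq1$, and $g_s=(1-p^{j-1}/s)/(1-s/p^j)$ for $n=0$. This is the interpolation formula of \cite[\S\S1.1.4--1.1.5]{BB} for the crystalline module $\CR_Bd$, combined with the functoriality of $\exp$ \cite{Nak14}.

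\item[\textbf{L2})] If $B$ is a field and $d\neq0$, then $\by(d)$ is a basis of $(\CR_Bd)^{\psi=1}$ over $\CH_B$. A rank one module $\CR_B(\delta)$ with $\delta(p)\notin p^\ZZ$ has $H^0=H^2=0$. See \cite[\S2]{Che} and \cite[\S4.1]{Nak17}.

\item[\textbf{L3})] Let $d\in\Dc(V_f)$ and $d'\in\Dc(V_{f^*})$ be eigenvectors, and let $d'(k)\in\bD(V_{f^*}(k))$ be the twist of $d'$. Then $\Log_d(\by(d'(k)))=\boldsymbol\ell\cdot[d',d]$. The factor $\boldsymbol\ell\in\CH$ is a product of $k-1$ logarithms. It does not depend on $d$ or $d'$, and it is non-zero on every branch. This is Perrin-Riou's reciprocity law \cite{Col}; see \cite[\S1.1.5]{BB}.
\end{itemize}

\subsection{Beilinson--Kato elements}\label{bk}
Let $S$ be the set of primes dividing $Np$. The article \cite{BB22} allows any $e$. It is written for $p\geq5$, and we follow \cite[\S\S2.4.2--2.4.3]{BB} in using its results for all odd $p$.

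It provides a representation $V'$ of $G_{\QQ,S}$, free of rank two over $A$. Put $V=\mathrm{Hom}_A(V',A)$ and $U=V'(1)$. Then $V_{x_0}=V_f$ and $U_{x_0}=V_{f^*}(k)$, and similarly at classical points. It also provides a class $\bz\in H^1_\Iw(G_{\QQ,S},U)$ with
\begin{equation}\label{spz}
\bz(x_0)=\cE_N(x_0)\,\bz(f^*,\xi^*),\qquad \bz(x)^\pm\in E(x)^\times\cdot\cE_N(x)\,\bz(f_x^*,\xi_x^*)^\pm\quad(x\text{ classical}).
\end{equation}
The classes on the right are Kato's, and $\xi^*$, $\xi_x^*$ are dual Betti bases.

By \cite[\S\S6.3--6.4]{KPX}, there is $\eta\in\bD(V)^\Gamma$ with $\varphi\eta=\balpha\eta$ and $\eta(x_0)=\omega_f$. We put
\[
\LK=\Log_\eta(\res_p\bz).
\]
In \cite{BB}, the module $V$ is instead given with an $\cO_\cW$-bilinear pairing $(\,,)$ against $V'$. The $A$-bilinear pairing $\sum_iX^{e-1-i}(v',X^iv)$ identifies it with our $V$, and it identifies the two definitions of $\LK$.

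By Kato's theorem \cite[Theorem 16.6]{Kat}, we have $\Log_{\eta_f^\beta}(\res_p\bz(f^*,\xi^*))=L_{\mathrm S,\beta}$. The same theorem shows that, at a classical point $x$, the function $\LK^\pm(x)$ is a scalar multiple of $\cE_N(x)$ times the $\pm$ part of the Amice--V\'elu--Vi\v sik function.

\section{Critical $p$-adic $L$-functions}\label{s2}

\subsection{The position of the triangulation}
\subsubsection{}
Let $M$ be a representation of $G_{\Qp}$ with integral Sen weights, where $\chi$ has weight $1$. Let $\Dp(M)$ be the subspace of Fontaine's module $\bD_{\rm dif}(M)$ on which $\Gamma$ acts unipotently, with the $t$-adic filtration. Write the action of $\gamma\in\Gamma$ on it as $\exp(\log\chi(\gamma)\nabla)$.

We use the following facts; see \cite{Fon} and \cite[\S\S3.1--3.2]{BHS}. The space $\Dp(M)$ has dimension $\dim M$, and $\Dd(M)=\ker\nabla$. The functors $\Dp$ and $\gr^i\Dp$ are exact, so they preserve freeness over artinian coefficient rings. On $\gr^i$, the operator $\nabla$ is $i$ plus Sen's operator on its generalized $(-i)$-eigenspace.

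\subsubsection{}
Apply this to $M=V/X^{e+1}V$, which is free over $B=A/X^{e+1}$. The Sen weights of $V$ are $0$ and $1-w$, by density of classical points. So $\Dp(M)$ is free of rank two over $B$, and $\Fil^{k-1}$ is a direct summand of rank one lifting $E\omega_f$. The operator $\nabla$ acts as $k-w$ on $\Fil^{k-1}$ and as $0$ on the quotient.

Choose a lift $\nu$ of $\eta_f^\beta$. Since $\eta(x_0)=\omega_f$, we can write $\eta=\omega+a\nu$, where $\omega$ is a basis of $\Fil^{k-1}$ lifting $\omega_f$ and $a\in XB$. Then
\[
\nabla\omega=(k-w)\,\omega,\qquad\nabla\nu=b\,\omega
\]
for some $b\in B$. We have $b\in XB$, because $V_f$ is de Rham. The equation $\nabla\eta=0$ now reads
\begin{equation}\label{ab}
ab=w-k=\frac{X^e}{\log_p(1+p)}\qquad\text{in }B .
\end{equation}

\begin{lemma}\label{b}
We have $b\equiv\mathfrak bX\pmod{X^2}$, and $\mathfrak b\neq0$.
\end{lemma}
\begin{proof}
After tensoring with $\mathbf B_{\rm dR}$, the cocycle $\mathfrak c$ is cohomologous to $\exp^*(\mathfrak c)\log\chi$. Hence $\nabla=X\exp^*(\mathfrak c)$ on $\Dp(V/X^2V)$. This gives the congruence.

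Suppose that $\mathfrak b=0$. As $w\equiv k\pmod{X^2}$, the operator $\nabla$ vanishes modulo $X^2$. So $V/X^2V$ is de Rham, and $\mathfrak c\in H^1_g(\QQ,\ad V_f)$. The representation $V_f$ is generic at every prime, so $H^1_g=H^1_f$ \cite[\S1]{NT}.

By \cite[Theorem 5.4]{NT}, the group $H^1_f(\QQ,\ad V_f)$ vanishes unless $f$ has CM by a subfield of $\QQ(\mu_{p^\infty})$. That case is excluded, since $p\nmid N$. Therefore $V/X^2V$ is the trivial deformation.

It follows that the $T_\ell$ and $\langle\ell\rangle$ are constant modulo $X^2$. So is $\balpha$: it is an eigenvalue of $\varphi$ on $\Dc(V_f)\otimes A/X^2$ which lifts the simple eigenvalue $\alpha$. The image of $\cO_\cW$ in $A/X^2$ also consists of constants, because $e\geq2$. But these elements generate $A/X^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Lemma~\ref{b} and \eqref{ab} give $a\equiv\lambda(f)X^{e-1}\pmod{X^e}$. Let $\mathsf j:V_f\hookrightarrow V/X^eV$ be multiplication by $X^{e-1}$. Modulo $X^e$ we have $\nabla\omega=0$ and $X^{e-1}\nu=\mathsf j(\eta_f^\beta)$. Thus
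\begin{equation}\label{pos}
\eta=\omega+\lambda(f)\,\mathsf j(\eta_f^\beta),\qquad\omega\in\Fil^{k-1}\Dd(V/X^eV).
\end{equation}
Condition (\textbf{GP}) says that $a\not\equiv0\pmod{X^2}$, which holds exactly when $e=2$.
\end{proof}

\subsection{Interpolation and comparison}
\begin{proof}[Proof of Theorem~\ref{A}(ii)]
We apply (\textbf{L1}) to $V/X^eV$. For $j\leq k-1$, the twist $\omega_{\rho,j}$ lies in $\Fil^0$ and is killed by $\exp$. Writing $z=\res_p\bz$, we get from \eqref{pos} that
\[
\langle z_{\rho,j},\exp(\eta_{\rho,j})\rangle\equiv\lambda(f)X^{e-1}\langle z(x_0)_{\rho,j},\exp((\eta_f^\beta)_{\rho,j})\rangle\pmod{X^e}.
\]
Now apply (\textbf{L1}) to $V_f$ and $\eta_f^\beta$. Since $\balpha\equiv\alpha\pmod X$, we find
\[
\LK(\rho\chi^j)\equiv\lambda(f)X^{e-1}\,\frac{g_\alpha(\rho,j)}{g_\beta(\rho,j)}\,\Log_{\eta_f^\beta}(z(x_0))(\rho\chi^j)\pmod{X^e}.
\]
By \S\ref{bk}, the last factor is $\cE_N(x_0;\rho\chi^j)I_\beta(\rho,j)$. The definitions give $g_\alpha/g_\beta=e_\alpha/e_\beta$, and the assertion follows.
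\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(iii)]
Fix a sign. Choose $\phi_0=\rho\chi^{k-1}$ of that parity with $\cE_N(x_0;\phi_0)I_\alpha(\rho,k-1)\neq0$. At a classical point $x$, the functions $\LK^\pm(x)$ and $\cE_N(x)\LS^\pm(x)$ are scalar multiples of a single function. By Zariski density,
\[
(\cE_N\LS)(\phi_0)\cdot\LK^\pm=\LK(\phi_0)\cdot\cE_N\LS^\pm\qquad\text{in }\CH_A .
\]
By (ii) and \eqref{intS}, the elements $\LK(\phi_0)$ and $(\cE_N\LS)(\phi_0)$ of $A$ both have order $e-1$ at $x_0$. The ratio of their leading coefficients is $\lambda(f)$. After shrinking $\cX$, their quotient is the required unit $u^\pm$.
\end{proof}

\section{Non-vanishing}\label{s3}

\subsection{Distributions on the plane}
\subsubsection{}
Let $\kappa:\Zp^\times\to E^\times$ be any continuous character. Let $\Omega=\Qp^2\setminus\{0\}$, viewed as row vectors. For a $\Zp^\times$-stable open subset $O\subset\Omega$, consider the compactly supported locally analytic functions $F$ on $O$ with $F(uv)=\kappa(u)F(v)$ for $u\in\Zp^\times$. Let $\cD(O)$ be the continuous dual of this space. The $\cD(O)$ form a sheaf. An element $g\in\mathrm{GL}_2(\Qp)$ maps $\cD(O)$ to $\cD(Og)$ by $(\nu|g)(F)=\nu(v\mapsto F(vg))$.

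Put $\Omega_0=\Zp^\times\times\Zp$. Through $F\mapsto F(1,z)$, the space $\cD(\Omega_0)$ is the usual module of distributions on $\Zp$ of weight $\kappa$ \cite{PS}. Some authors use the coordinate $-z$, which changes nothing below.

Let $\Delta_0$ be the group of divisors of degree zero on $\mathbb P^1(\QQ)$. Put $\beta_{b,n}=\mat1b0{p^n}$. By an \emph{eigensymbol} we mean an additive map $\Phi:\Delta_0\to\cD(\Omega_0)$ such that
\[
\Phi(\gamma D)|\gamma=\varepsilon(a_\gamma)\Phi(D)\quad(\gamma\in\Gamma_0(Np)),\qquad\sum_{b\bmod p}\Phi(\beta_{b,1}D)|\beta_{b,1}=\alpha\,\Phi(D).
\]
Here $a_\gamma$ is the upper left entry of $\gamma$ and $\varepsilon$ is a character modulo $N$. Until the proof of Theorem~\ref{B}, the letter $\alpha$ denotes an arbitrary element of $E^\times$.

\begin{theorem}\label{nv}
Assume that no positive power of $\alpha$ lies in $p^\ZZ$. If $\Phi$ is a non-zero eigensymbol, then the restriction of $\Phi(\{\infty\}-\{0\})$ to $\Zp^\times$ is non-zero.
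\end{theorem}

\subsubsection{}
Let $\bG$ be the group of matrices in $\mathrm{GL}_2(\ZZ[1/p])$ with positive determinant and lower left entry in $N\ZZ[1/p]$. The formula $\Theta(g)=\varepsilon(a_g)\alpha^{v_p(\det g)}$ defines a character of $\bG$.

\begin{lemma}\label{ext}
There is an additive map $\Psi:\Delta_0\to\cD(\Omega)$ such that $\Psi(D)$ restricts to $\Phi(D)$ on $\Omega_0$, and $\Psi(gD)|g=\Theta(g)\Psi(D)$ for all $g\in\bG$.
\end{lemma}
\begin{proof}
Suppose that $\sigma=\mat abcd\in\bG$ satisfies $\Omega_0\sigma\subset\Omega_0$. Then $\sigma$ has integer entries, $p\nmid a$ and $Np\mid c$. If $\det\sigma=p^n$ and $ab'\equiv b\pmod{p^n}$, then $\sigma\in\Gamma_0(Np)\beta_{b',n}$.

The set $\Omega_0$ is the disjoint union of the $\Omega_0\beta_{b',n}$ for $b'\bmod p^n$. So the $n$-th iterate of the eigenvalue equation shows that $\Theta(\sigma)^{-1}\Phi(\sigma D)|\sigma$ is the restriction of $\Phi(D)$ to $\Omega_0\sigma$.

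For $g\in\bG$, put $\Psi_g(D)=\Theta(g)^{-1}\Phi(gD)|g\in\cD(\Omega_0g)$. By the above, $\Psi_{g'}(D)$ is the restriction of $\Psi_g(D)$ whenever $\Omega_0g'\subset\Omega_0g$.

The sets $\Omega_0g$ cover $\Omega$, because $\bG\cap\mathrm{SL}_2$ is dense in $\mathrm{SL}_2(\Qp)$. Every $v\in\Omega_0g\cap\Omega_0g'$ lies in a set $\Omega_0\beta_{b,n}g$ contained in this intersection. Hence the $\Psi_g(D)$ glue to a distribution $\Psi(D)$. Equivariance follows from $\Psi_g(hD)|h=\Theta(h)\Psi_{gh}(D)$.
\end{proof}

\begin{lemma}\label{line}
Let $\alpha$ be as in Theorem~\ref{nv}, and let $\nu\in\cD(\Omega)$ be supported on a line. Let $h\in\mathrm{GL}_2(\Qp)$ fix this line pointwise and have determinant $p^m$, with $m\geq1$. If $\nu|h=\zeta\alpha^m\nu$ for a root of unity $\zeta$, then $\nu=0$.
\end{lemma}
\begin{proof}
Choose coordinates $(x,y)$ in which the line is $y=0$ and $h=\diag(1,p^m)$. On each open set $p^i\Zp^\times\times\Qp$, we may view $\nu$ as a distribution in $z=y/x$ supported at $z=0$. It is determined by its values on the germs $z^j$, $j\geq0$. These values satisfy $p^{mj}\nu(z^j)=\zeta\alpha^m\nu(z^j)$, so they vanish.
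\end{proof}

\subsection{Proofs of the non-vanishing theorems}
\begin{proof}[Proof of Theorem~\ref{nv}]
Put $D_0=\{\infty\}-\{0\}$, and suppose that $\Phi(D_0)$ vanishes on $\Zp^\times$. The kernel $\mathcal K$ of $\Psi$ is a $\bG$-stable subgroup of $\Delta_0$. We show in three steps that $\mathcal K=\Delta_0$, so that $\Phi=0$.

\emph{Step 1: $D_0\in\mathcal K$.} Diagonal matrices fix $D_0$. Thus $\Psi(D_0)$ is an eigenvector for $\diag(1,p)$ and $\diag(p,1)$, with eigenvalues $\alpha$ and $\varepsilon(p)\alpha$. It vanishes on $\Zp^\times\times\Zp^\times$, hence on $\Qp^\times\times\Qp^\times$.

It is therefore the sum of two distributions supported on the two axes, which are disjoint closed subsets of $\Omega$. Each summand is an eigenvector with the same eigenvalues. Both vanish by Lemma~\ref{line}.

\emph{Step 2: a subgroup of finite index.} The set
\[
H=\{g\in\bG:\ \{g\infty\}-\{\infty\}\in\mathcal K\}
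\]
is a subgroup of $\bG$, and it contains the stabilizer of $\infty$. It also contains the stabilizer of $0$: if $g0=0$, then $\{g\infty\}-\{\infty\}=gD_0-D_0$.

By Vaserstein's theorem \cite{Vas} (see also \cite{Lie}), the groups $\mat1{\ZZ[1/p]}01$ and $\mat10{N\ZZ[1/p]}1$ generate a subgroup of finite index in $\mathrm{SL}_2(\ZZ[1/p])$. So $H$ contains such a subgroup. It also contains the scalar $p$.

\emph{Step 3: the other cusps.} Let $r=g_0\infty$ with $g_0\in\mathrm{SL}_2(\ZZ)$, and put $\nu=\Psi(\{r\}-\{\infty\})$. If $g\in H$ fixes $r$, then $g$ fixes $\{r\}-\{\infty\}$ modulo $\mathcal K$. Hence $\nu|g=\Theta(g)\nu$.

By Step 2, for a sufficiently divisible $n\geq1$ the group $H$ contains $g_0ug_0^{-1}$ and $g_0hg_0^{-1}$, where
\[
u=\mat1n01,\qquad h=\diag(p^{2n},1)=p^n\diag(p^n,p^{-n}).
\]
We may also assume that $\Theta(g_0ug_0^{-1})=1$. Then $\nu'=\nu|g_0$ satisfies $\nu'|u=\nu'$ and $\nu'|h=\zeta\alpha^{2n}\nu'$, with $\zeta$ a root of unity.

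On $p^i\Zp^\times\times\Qp$, the matrix $u$ acts on $z=y/x$ by $z\mapsto z+n$. Every compactly supported locally analytic function on $\Qp$ has the form $F(z+n)-F(z)$, with $F$ of the same kind. Indeed, on each coset of $n\Zp$ the difference operator shifts the Mahler coefficients, and local analyticity means that these coefficients decay geometrically.

So $\nu'$ is supported on the line $x=0$. This line is fixed pointwise by $h$, and Lemma~\ref{line} gives $\nu'=0$. Thus $\{r\}-\{\infty\}\in\mathcal K$ for every cusp $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By \S\ref{ms}, the function $\LS^{[0],\pm}$ is the Mellin transform of the weight $k$ specialization of $X^{e-1}\Phi^\pm$. This symbol is non-zero and is killed by $X$. It is therefore an eigensymbol with $U_p$-eigenvalue $\alpha$. Theorem~\ref{nv} applies and gives $\LS^{[0],\pm}\neq0$.

By Theorem~\ref{A}, $\LK^{[0]}=\lambda(f)\cE_N(x_0)\LS^{[0]}$, and $\cE_N(x_0)$ is non-zero on every branch. Hence $\LK^{[0],\pm}\neq0$.

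Finally, $\LK^{[0]}$ is the product of $\mathscr L^{\rm cr}_\Iw(V_{f^*}(k))$, of $\pm\cE_N(x_0)L_{\mathrm S,\beta}$, and of $k-1$ logarithms \cite[\S3.2.3]{BB}. The proof of this formula involves only $V_{f^*}$ and makes no use of $e=2$. So $\mathscr L^{\rm cr}_\Iw(V_{f^*}(k))^\pm\neq0$. The form $f^*$ also has a $\theta$-critical stabilization. Exchanging $f$ and $f^*$ and twisting gives the assertion for $V_f$.
\end{proof}

\section{Main conjectures for the infinitesimal deformations}\label{s4}

\subsection{Formulation}\label{mc}
\subsubsection{}
Fix $m\geq1$. Put $B=A/X^m$, $U_B=U/X^mU$, $\Lambda_B=\Lambda_E\otimes_EB$ and $\Lambda_B^\circ=\Lambda+X\Lambda_B$. An element of $\Lambda_B$ is a unit of $\Lambda_B^\circ$ if and only if its reduction modulo $X$ lies in $\Lambda^\times$. On each branch, finite projective $\Lambda_B$-modules are free.

The complexes of continuous cochains below are perfect, and their formation commutes with base change \cite{Pot}. For $\ell\mid N$, the Swan conductor of $U_x$ is locally constant, and the conductor at $x_0$ equals that at the classical points. So $\dim U_x^{I_\ell}$ is constant near $x_0$. We may therefore assume that the inertia invariants and coinvariants of $U$ are free and commute with base change.

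The two characters of $G_{\Qp}$ in $U_{x_0}$ are non-trivial on $G_{\Qp(\mu_{p^\infty})}$. Hence the local Iwasawa complex of $U_B$ at $p$ is a free $\Lambda_B$-module $H_B$ of rank two, placed in degree one.

\subsubsection{}
For $y\in H_B\otimes\CH_B$, let $\RG(U_B,y)$ be the Iwasawa theoretic Selmer complex over $\CH_B$ with the following local conditions. At $\ell\mid N$ we take the unramified condition, and at $p$ we take $\CH_B[-1]\to (H_B\otimes\CH_B)[-1]$, $1\mapsto y$. The inverse determinant of this complex is $\Delta_B\otimes\CH_B$. Here $\Delta_B$ is the inverse determinant over $\Lambda_B$ of the Selmer complex with zero condition at $p$.

As $V_f$ is irreducible, $\RG(U_B,y)$ is represented by a map $P^1\to P^2$ of free modules of equal rank. The determinant of this map defines
\[
i_y:\Delta_B\longrightarrow\CH_B .
\]
When the cohomology is torsion, $i_y$ is the trivialization used in \cite{BB}.

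A stable lattice in $V_{f^*}(k)$ gives the fundamental line $\Delta^\circ$, a free $\Lambda$-lattice in $\Delta_B/X\Delta_B$ \cite[\S3.3]{BB}. Any such lattice will do for our purposes. Let $\Delta_B^\circ\subset\Delta_B$ be its inverse image. This is the only free $\Lambda^\circ_B$-lattice of rank one lifting $\Delta^\circ$, so for $m=2$ it is the thick fundamental line of \cite[\S4.1]{BB}.

\subsubsection{}
We have $U\simeq V\otimes(\det V)^{-1}(1)$. Twisting $\eta$ therefore gives an eigenvector $\eta'\in\bD(U)$ with $\varphi\eta'=\varepsilon_f(p)^{-1}\balpha\eta'$, which we normalize by $\eta'(x_0)=\omega_{f^*}(k)$. It is orthogonal to $\eta$. Put $y_\alpha=\by(\eta')$ and $y_\beta=\by(\eta_{f^*}^\beta(k))$. The conjectures are
\[
\MC_\beta:\quad i_{y_\beta}(\Delta^\circ)=\Lambda\cdot L_{\mathrm S,\beta},\qquad\qquad
\MC_\alpha^{(m)}:\quad i_{y_\alpha}(\Delta_B^\circ)=\Lambda_B^\circ\cdot\lambda(f)\LS\quad\text{in }\CH_B .
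\]
In the notation of \cite[\S\S3.4, 4.2]{BB}, the first is $\MC(f^*,\beta)$. The second is the equality in $\MC(f^*,\alpha)$ for $m=1$, and that in $\widetilde\MC(f^*)$ for $m=e=2$. The involution $\iota$ in those formulae is absent here, because of our convention for the action of $\Gamma$ on Iwasawa cohomology.

\subsection{The global factor}
\subsubsection{}
Suppose that a complex $P$ over a ring $R$ is represented by a matrix $\mathsf M:R^{d+1}\to R^d$ in degrees $1$ and $2$. The vector $\bm$ of signed maximal minors of $\mathsf M$ lies in $H^1(P)$. It is the image of a basis of $\det^{-1}P$ under a canonical map. So it is well defined up to a unit, and it commutes with base change.

This applies to $\RG_\Iw(G_{\QQ,S},U_B)$, by the irreducibility of $V_f$ and the Euler characteristic formula. Since $H^2_\Iw(G_{\QQ,S},U_{x_0})$ is torsion \cite[Theorem 12.4]{Kat}, the vector $\bm\bmod X$ is non-zero on each branch. Thus
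\[
\bz=\theta\,\bm\qquad\text{for a unique }\theta\in\mathrm{Frac}(\Lambda_E)\otimes_EB .
\]

\begin{proposition}\label{glob}
We have $\theta\in\Lambda_B$. If $f$ has CM, then $\theta\in\Lambda_B^\times$.
\end{proposition}
\begin{proof}
Let $x$ be $x_0$ or a classical point, and define $\theta_x$ in the same way for $U_x$. Let $\mathbf H^1$ and $\mathbf H^2$ be Kato's Iwasawa modules over $\ZZ[1/p]$, and let $Z\subset\mathbf H^1$ be his module of zeta elements.

The module $\mathbf H^1$ is free of rank one, and $\bm(x)$ generates $\chr(H^2_\Iw(G_{\QQ,S},U_x))\cdot\mathbf H^1$. The localization sequence gives $\chr(H^2_\Iw(G_{\QQ,S},U_x))=\cE_N(x)\chr(\mathbf H^2)$. By \eqref{spz}, it follows that
\[
(\theta_x)=\chr(\mathbf H^1/Z)\cdot\chr(\mathbf H^2)^{-1}.
\]
Kato's divisibility \cite[Theorem 12.5(3)]{Kat} says that this ideal is integral; its local error term vanishes since $p\nmid N$. For CM forms it is the unit ideal \cite[Theorem 2.6]{BT}. So the second assertion follows from the first.

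To prove the first, fix $\phi\in\fD$. On a small closed bidisc about $(x_0,\phi)$ in $\cX\times\fD$, the global cohomology of $U$ is represented by a matrix $\mathsf M$ as above. The ring of functions on this bidisc is factorial. Write $\bz=(g/h)\bm$ with $g$ and $h$ coprime. Then $h$ divides $\bm$, so $h$ is not divisible by $X$.

Suppose that $h(x_0,\phi)=0$. By Weierstrass preparation, $h(x,\cdot)$ has a zero for every $x$ close to $x_0$. The functions $g$ and $h$ have only finitely many common zeros, and classical points accumulate at $x_0$. So $g(x,\cdot)/h(x,\cdot)$ has a pole for some classical $x$. This function is a unit multiple of $\theta_x$, which contradicts Kato's divisibility.

Hence $g/h$ is holomorphic at $(x_0,\phi)$. Its reduction modulo $X^m$ is a unit multiple of $\theta$, so the coefficients of $\theta$ have no pole at $\phi$. An element of $\mathrm{Frac}(\Lambda_E)$ without poles on $\fD$ lies in $\Lambda_E$.
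\end{proof}

\subsection{The local factor}
Let $\bd$ be a basis of $\bigwedge^2H_B$ over $\Lambda_B$. The main point of the next statement is that $\delta$ is bounded. It is close to the local $\varepsilon$-isomorphisms of \cite{Nak17}, but the triangulation degenerates at $x_0$, and we give a direct proof.

\begin{proposition}\label{loc}
There is $\delta\in\Lambda_B^\times$ such that $z\wedge y_\alpha=\delta\,\Log_\eta(z)\,\bd$ for all $z\in H_B$. Moreover,
\[
z\wedge y_\beta=\pm\delta(x_0)\,\Log_{\eta_f^\beta}(z)\,\bd(x_0)\qquad\text{for all }z\in H_B/XH_B,
\]
with a sign independent of $z$.
\end{proposition}
\begin{proof}
The module $\CR\eta(x)$ fails to be saturated in $\bD(V_x)$ exactly when $t$ divides $\eta(x)$. This means that the image of $\eta$ in the Sen module of $V$ vanishes at $x$. That image is non-zero at classical points, so it has finitely many zeros. After shrinking $\cX$, both $\CR\eta(x)$ and $\CR\eta'(x)$ are saturated for every $x\neq x_0$, classical or not.

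By \eqref{generic} and (\textbf{L2}), the graded pieces of these triangulations have $H^0=H^2=0$ after any twist by a character of $\Gamma$. The groups $H^0$ and $H^2$ also vanish for all such twists of $U_{x_0}$. So the local Iwasawa cohomology of $U$ is a vector bundle $\mathcal H$ of rank two on $\cX\times\fD$, with fibres $H^1(\Qp,U_x\otimes\phi^{-1})$.

Let $x\neq x_0$. The group $H^1$ of each twist of $\CR\eta'(x)$ injects into the corresponding fibre. By (\textbf{L2}), the section $y_\alpha$ is therefore non-zero at every point $(x,\phi)$. The same holds for $\by(\eta)$. By local duality, the form $\Log_\eta$ is non-zero on each such fibre.

On $\{x_0\}\times\fD$, both $y_\alpha$ and $\Log_\eta$ vanish only on a discrete set, by (\textbf{L3}). Finally, $\Log_\eta(y_\alpha)=0$, since $\eta'$ is orthogonal to $\eta$.

Next we trivialize $\bigwedge^2\mathcal H$. After shrinking $\cX$, the representation $U$ comes from a free module over $R=\cO_E[[X/p^{r'}]]$, for some $r'<r$. The determinant of its local Iwasawa complex is free over the semi-local ring $R[[\Gamma]]$. A basis gives a nowhere vanishing section of $\bigwedge^2\mathcal H$ whose reduction modulo $X^m$ is a $\Lambda_B$-basis of $\bigwedge^2H_B$. We may take $\bd$ to be this section.

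Outside a discrete set, the linear forms $z\mapsto(z\wedge y_\alpha)/\bd$ and $\Log_\eta$ are non-zero and have the same kernel. Their ratio $\delta$ thus has trivial divisor on the smooth surface $\cX\times\fD$. Hence $\delta\in\CH_A^\times$.

On a given branch, with coordinate $T$, write $\delta=\sum_i\delta_iT^i$ with $\delta_i\in A$. For each $x\in\cX$, the series $\delta(x,T)$ has no zero in the open unit disc. So $|\delta_i(x)|\leq|\delta_0(x)|$ for all $i$ and $x$. The Gauss norm on $A$ is the supremum norm, so the $\delta_i$ are bounded in $A$. The same applies to $\delta^{-1}$. Therefore $\delta\bmod X^m$ lies in $\Lambda_B^\times$.

It remains to prove the second formula, and we now work at $x_0$. We have $[\eta_{f^*}^\beta,\omega_f]=\pm1$, $[\omega_{f^*},\eta_f^\beta]=1$ and $[\eta_{f^*}^\beta,\eta_f^\beta]=0$. The first formula and (\textbf{L3}) give $y_\beta\wedge y_\alpha=\pm\delta(x_0)\boldsymbol\ell\,\bd(x_0)$. So $y_\alpha,y_\beta$ is a basis over the total ring of fractions of $\CH$. Since $\Log_{\eta_f^\beta}(y_\alpha)=\boldsymbol\ell$ and $\Log_{\eta_f^\beta}(y_\beta)=0$, the second formula holds on this basis.
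\end{proof}

\subsection{Proof of Theorem~\ref{C}}
\subsubsection{}
Let $\mathbf g$ be a generator of $\Delta_B^\circ$. We claim that there is $v\in\Lambda_B^\times$, independent of $y$, such that
\begin{equation}\label{det}
\cE_N\cdot i_y(\mathbf g)\,\bd=v\cdot\res_p(\bm)\wedge y .
\end{equation}
Indeed, if we drop the local conditions at the primes $\ell\mid N$, the Selmer complex is represented by the map
\[
\CH_B^{d+1}\oplus\CH_B\longrightarrow\CH_B^d\oplus(H_B\otimes\CH_B),\qquad(q,s)\longmapsto(\mathsf Mq,\ \res_p(q)-sy).
\]
By Laplace expansion, its determinant is $\pm(\res_p(\bm)\wedge y)/\bd$.

This complex is an extension by $\RG(U_B,y)$ of a sum of two-term complexes, one for each $\ell\mid N$. The one at $\ell$ is given by $1-\mathrm{Frob}_\ell$ on $(U_B)_{I_\ell}(-1)\otimes\Lambda^\iota$, and its determinant is a unit times $1-a_\ell\sigma_\ell^{-1}$. Determinants are multiplicative in such extensions, and \eqref{det} follows. It is compatible with reduction modulo $X$.

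\subsubsection{}
Take $y=y_\alpha$ in \eqref{det} and multiply by $\theta$. Proposition~\ref{loc} and Theorem~\ref{A} give
\[
\theta\,\cE_N\,i_{y_\alpha}(\mathbf g)=v\delta\,\LK=v\delta\,u\,\cE_N\,\LS ,
\]
where $u\in\Lambda_B$ has components $u^\pm$. The factor $\cE_N$ is not a zero divisor, so we may cancel it. Do the same at $x_0$ with $y=y_\beta$, using \S\ref{bk}. With $\vartheta=\theta/v\delta$, we obtain
\begin{equation}\label{fin}
u\,\LS=\vartheta\cdot i_{y_\alpha}(\mathbf g),\qquad L_{\mathrm S,\beta}=\pm\vartheta(x_0)\cdot i_{y_\beta}(\mathbf g(x_0)).
\end{equation}
By Propositions~\ref{glob} and \ref{loc}, we have $\vartheta\in\Lambda_B$.

\subsubsection{}
The function $L_{\mathrm S,\beta}$ is non-zero on every branch. So \eqref{fin} shows that $\MC_\beta$ is equivalent to $\vartheta(x_0)\in\Lambda^\times$. If this holds, then $\vartheta$ is a unit of $\Lambda_B^\circ$. So is $u/\lambda(f)\in1+X\Lambda_B$, and $\MC_\alpha^{(m)}$ follows from \eqref{fin}.

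Conversely, let $m\geq e$ and assume $\MC_\alpha^{(m)}$. By \eqref{intS}, the function $\LS\bmod X^m$ is non-zero on every branch. The elements $u\LS$ and $i_{y_\alpha}(\mathbf g)$ generate the same $\Lambda_B^\circ$-module. On each branch, their lowest non-zero coefficients in $X$ therefore differ by a unit of $\Lambda$. By \eqref{fin}, this unit is $\vartheta(x_0)$. Hence $\MC_\beta$ holds.

The same argument works with $\Lambda_E$ and $\Lambda_B$ in place of $\Lambda$ and $\Lambda_B^\circ$. If $f$ has CM, then $\vartheta\in\Lambda_B^\times$ by Proposition~\ref{glob}, which gives the last assertion. \qed

\end{document}
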